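\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{\operatorname{TV}}
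\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title[Minimax rates for the extremal index]{Minimax rates for estimating the extremal index of a stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extremal index measures the clustering of extremes in a stationary time series. We determine the best possible rate for estimating it under a strong mixing condition and a second order condition. The rate is found up to constant factors, for polynomial, geometric and faster mixing, and is attained by a rank-based estimator that combines sliding blocks of several lengths at many thresholds. For geometrically mixing max-stable processes it equals $(\log\log n/n)^{1/2}$, whereas the limit theory for the pseudo maximum likelihood estimator stops short of $n^{-1/3}$. Estimators based on a single fixed threshold lose a logarithmic factor, and under slow mixing an unknown marginal distribution costs a power of $n$. For sufficiently fast polynomial mixing, a data-driven block size attains the optimal rate with $n$ replaced by $n/\log\log n$, and this loss cannot be avoided.
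\end{abstract}

\maketitle

\section{Introduction}

Large values of a stationary time series tend to arrive in groups. The effect on maxima is summarized by the extremal index $\theta\in[0,1]$: the maximum of $n$ consecutive observations behaves like that of $\theta n$ independent ones \citep{Lea83}. An estimate of $\theta$ is therefore needed whenever a marginal tail estimate is to be converted into a return level.

Many estimators are available, among them those of \citet{Hsi93}, \citet{SmiWei94}, \citet{FerSeg03}, \citet{RobSegFer09} and \citet{Nor15}. \citet{BerBuc18} proved that Northrop's pseudo maximum likelihood estimator, computed from $k_n$ blocks of length $b_n$, is asymptotically normal at rate $k_n^{-1/2}$, and \citet{BucJen20} extended this to a family of moment estimators. Both papers require $k_n=o(b_n^2)$, so that the error is of larger order than $n^{-1/3}$. \citet{Cai19} obtains a rate in terms of a second order exponent, under a local dependence condition which makes $\theta$ a function of finitely many lags. Combinations of thresholds have been used to reduce the bias \citep{GomHalMir08,Dre11} and the asymptotic variance \citep{SunSam19}.

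These results describe particular estimators with suitably chosen tuning sequences. They leave open how accurately $\theta$ can be estimated at all, and whether that accuracy can be reached with a block size chosen from the data. The present paper answers both questions at the level of rates of convergence.

We first describe the estimator. Let $(X_s)_{s\in\Z}$ be stationary with continuous cumulative distribution function (cdf) $F$. The variables $V_s=-\log F(X_s)$ are standard exponential, and small values of $V_s$ correspond to extremes. For a finite set $I\subset\Z$ and $m\in\N$, put
\[
p_I(v)=\Prob(V_s\ge v\text{ for all }s\in I),\qquad p_m=p_{\{1,\dots,m\}}.
\]
The series has extremal index $\theta$ if $p_m(x/m)\to e^{-\theta x}$ for all $x>0$. Typically $-\log p_m(v)\approx\ell_mv$ for small $v$, with extremal coefficients $\ell_m$ such that $\ell_m/m\to\theta$. Clusters cut by the ends of a block make the error in this convergence at least of order $1/m$ when $\theta<1$. This edge effect cancels in
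\[
\theta_r=(\ell_{2r}-\ell_r)/r.
\]
Given $X_1,\dots,X_n$ with empirical cdf $\hat F_n$, we estimate $p_m(v)$ and $\theta_r$ from sliding blocks by
\[
\hat p_m(v)=\frac1{n-m+1}\sum_{t=1}^{n-m+1}\ind\Big\{\max_{t\le s<t+m}X_s\le\hat F_n^{\leftarrow}(e^{-v})\Big\},\qquad
\hat T_r(v)=\frac1{rv}\log\frac{\hat p_r(v)}{\hat p_{2r}(v)},
\]
with $\hat T_r(v)=0$ if $\hat p_{2r}(v)=0$. Thus $\hat T_r(v)$ is a jackknife combination of two logarithmic blocks estimators of the kind studied by \citet{SmiWei94} and \citet{RobSegFer09}.

Short blocks miss the long gaps within clusters, and long blocks are noisy. We therefore start from a short block size $b$ and estimate each of the further decrements $\theta_r-\theta_{2r}$ by an average over many thresholds. Let $\DD=\{1,2,4,\dots\}$ and $v_{r,k}=2^{-k-2}/r$. For $b,R\in\DD$ and integers $K_r$ specified in \eqref{eq:K} below, define
\begin{equation}\label{eq:est}
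\hat\theta_{b,R}=\hat T_b\Big(\frac1{8b}\Big)-\hat D_{b,R},\qquad
\hat D_{b,R}=\sum_{\substack{r\in\DD\\ b\le r<R}}\frac1{K_r}\sum_{k=K_r+1}^{2K_r}\big\{\hat T_r(v_{r,k})-\hat T_{2r}(v_{r,k})\big\},
\end{equation}
an empty sum being zero.

The main result, Theorem~\ref{theo:main}, gives the rate of this estimator and shows that no estimator has a better one. For example, if the mixing coefficients are $O(h^{-\gamma})$, the second order exponent is $\rho$, and $\gamma>1+1/\rho$, then the minimax rate is
\[
n^{-\rho/(2\rho+1)}+(n\log n)^{-\gamma/(2\gamma+1)}.
\]
The logarithm is a gain, and it is due to the use of many thresholds. For $\gamma<1+1/\rho$ the first term becomes $n^{-\rho\gamma/\{(1+\rho)(1+\gamma)\}}$, because $F$ is unknown. For max-stable processes the rate is $(\log\log n/n)^{1/2}$ under geometric mixing, and we characterize the mixing rates that allow for $n^{-1/2}$. The second contribution, Theorem~\ref{theo:adapt}, is a rule for selecting the block size together with a matching lower bound.

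We know of no earlier minimax rates for the extremal index. For the tail index of independent observations they are due to \citet{HalWel84} and \citet{Dre01}, and the $\log\log n$ price of adaptation was found by \citet{CarKim15}; see also \citet{BouTho15}. Our lower bounds involving $\rho$ borrow their idea of changing a model only above a high threshold. \citet{Her26} obtains a rate with exponent $\gamma/(2\gamma+1)$, without a logarithm, for another clustering parameter, the branching ratio of a Hawkes process. The logarithm found here is related to the observation of \citet{Taw88} that bivariate extreme value models can have infinite Fisher information at independence.

Section~\ref{sec:pre} introduces the model classes and Section~\ref{sec:main} contains the minimax theorems. Block size selection is the subject of Section~\ref{sec:adapt}, and examples follow in Section~\ref{sec:ex}. Sections~\ref{sec:auxup} and~\ref{sec:auxlow} state the lemmas behind the upper and the lower bound. They are proved in Appendices~\ref{app:up} and~\ref{app:low}, and Appendix~\ref{app:add} contains the other proofs.

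\section{Mathematical preliminaries}\label{sec:pre}

The strong mixing coefficients of the series are
\[
\alpha(h)=\sup\big\{|\Prob(A\cap B)-\Prob(A)\Prob(B)|:A\in\sigma(X_s:s\le0),\ B\in\sigma(X_s:s\ge h)\big\}.
\]
By a \emph{mixing profile} we mean a non-increasing function $a:\N\to(0,1]$ with $a(1)=1$ such that, for some $\eta>1$ and $D\ge1$,
\begin{equation}\label{eq:profile}
a(j)\le D(h/j)^\eta a(h),\qquad 1\le h\le j.
\end{equation}
Examples are $h^{-\gamma}$ with $\gamma>1$ and $\exp\{-c(h^\nu-1)\}$ with $c,\nu>0$. We write $\lesssim$ for an inequality up to a constant factor and $\asymp$ for a two-sided one. Put $\lambda_h=\log\{e/a(h)\}$. For every fixed $c>0$, \eqref{eq:profile} gives
\begin{equation}\label{eq:sums}
\sum_{j\ge h}a(j)\lesssim ha(h),\qquad
\sum_{j\ge h}\frac{a(j)^c}{j}+\sum_{i\ge0}a(2^ih)^c\lesssim a(h)^c,\qquad
\log(eh)\lesssim\lambda_h.
\end{equation}

Fix a profile $a$, an exponent $\rho\in(0,\infty]$ and a constant $L>0$. If $\rho=\infty$, terms such as $v^\rho$ and $r^{-\rho}$ are read as zero. Let $\Pc(a,\rho,L)$ be the set of laws of stationary series with continuous marginal cdf that satisfy the following condition.

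\begin{condition}\label{cond}~
\begin{enumerate}[(i)]
\item \textbf{Mixing.} $\alpha(h)\le La(h)$ for all $h\ge1$.
\item \textbf{Second order condition.} For each non-empty finite $I\subset\Z$ there is a number $\ell(I)$ such that
\[
|-\log p_I(v)-\ell(I)v|\le L|I|v^{1+\rho},\qquad 0<v\le1/(2|I|).
\]
\end{enumerate}
\end{condition}

Part (ii) quantifies the convergence of the diagonals of the finite-dimensional copulas to those of a max-stable process; compare \citet{BucVolZou19}. The upper bounds use it only for unions of at most two intervals. The two parts play the roles of the mixing and the bias assumption in \citet{BerBuc18}. No assumptions on point processes or on moments of cluster sizes are made.

Since $\ell(I)=\lim_{v\downarrow0}\{1-p_I(v)\}/v$, the function $\ell$ is shift invariant and subadditive, with $1\le\ell(I)\le|I|$. Write $\ell_m=\ell(\{1,\dots,m\})$. Lemma~\ref{lem:bias} shows that every law in $\Pc(a,\rho,L)$ has an extremal index, namely $\theta=\lim_m\ell_m/m$. We will often use the union bounds
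\begin{equation}\label{eq:union}
p_I(v)\ge1-|I|v,\qquad |p_I(v)-p_I(w)|\le|I|\,|v-w|.
\end{equation}

\section{Main results}\label{sec:main}

The rate consists of two terms. The first depends only on the profile:
\begin{equation}\label{eq:psi}
H(r)=\sum_{h=1}^r\frac1{\lambda_h},\qquad r_n=\max\{r\in\N:H(r)\le na(r)^2\},\qquad \psi_n=\sqrt{H(r_n)/n}.
\end{equation}
For $\rho<\infty$, the second term is $\varphi_n=v_n^\rho$, where
\begin{equation}\label{eq:phi}
S(v)=\sum_{h:\,a(h)\ge v^{1+\rho}}a(h)^{\rho/(1+\rho)},\qquad v_n=\max\{v\in(0,1]:nv^{1+2\rho}\le S(v)\}.
\end{equation}
The maximum exists because $S\ge1$ is non-increasing and left-continuous. Note that $r_n\to\infty$ and $v_n\to0$. For $\rho=\infty$, set $\varphi_n=0$ and $S\equiv1$.

In \eqref{eq:est} we take
\begin{equation}\label{eq:K}
K_r=\lceil\kappa\lambda_r\rceil,\qquad\kappa=(1-1/\eta)/32.
\end{equation}
Let $R_n$ be the smallest element of $\DD$ larger than $r_n$. Let $b_n$ be the largest element of $\DD$ smaller than $1/v_n$ if $\rho<\infty$, and $b_n=1$ if $\rho=\infty$. Here and below, $n$ is taken large enough for the definitions to make sense.

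\begin{theorem}\label{theo:main}
Let $a$ be a mixing profile, $\rho\in(0,\infty]$ and $L>0$, and put $\eps_n=\varphi_n+\psi_n$.
\begin{enumerate}[(a)]
\item The estimator $\hat\theta_{b_n,R_n}$ satisfies
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\sup_{\Prob\in\Pc(a,\rho,L)}\Prob\big(|\hat\theta_{b_n,R_n}-\theta|>C\eps_n\big)=0.
\]
\item There is $c>0$ such that
\[
\liminf_{n\to\infty}\inf_{\tilde\theta_n}\sup_{\Prob\in\Pc(a,\rho,L)}\Prob\big(|\tilde\theta_n-\theta|\ge c\eps_n\big)\ge\frac14,
\]
the infimum being over all measurable functions of $X_1,\dots,X_n$. With $\psi_n$ in place of $\eps_n$, this remains true if the supremum is restricted to max-stable processes with standard Fr\'echet margins.
\end{enumerate}
In particular, the minimax rate is $n^{-1/2}$ if and only if $\rho=\infty$ and $\sum_h1/\log\{e/a(h)\}<\infty$.
\end{theorem}

\begin{example}\label{ex:rates}
Let $a(h)=h^{-\gamma}$ with $\gamma>1$. Then $H(r)\asymp r/\log(er)$, and $S(v)$ is the sum of $h^{-\gamma\rho/(1+\rho)}$ over $h\le v^{-(1+\rho)/\gamma}$. Hence
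\[
\psi_n\asymp(n\log n)^{-\frac{\gamma}{2\gamma+1}},\qquad
\varphi_n\asymp\begin{cases}
n^{-\frac\rho{2\rho+1}},&\gamma>1+1/\rho,\\
(n/\log n)^{-\frac\rho{2\rho+1}},&\gamma=1+1/\rho,\\
n^{-\frac{\rho\gamma}{(1+\rho)(1+\gamma)}},&\gamma<1+1/\rho,
\end{cases}
\]
the formula for $\varphi_n$ referring to $\rho<\infty$. Next let $a(h)=\exp\{-c(h^\nu-1)\}$. Then $S$ is bounded, $\lambda_h\asymp h^\nu$ and $r_n\asymp(\log n)^{1/\nu}$. The minimax rate is $n^{-\rho/(2\rho+1)}$ for $\rho<\infty$. For $\rho=\infty$, and also over the max-stable members of the class, it is
\[
\sqrt{\frac{(\log n)^{1/\nu-1}}n}\quad(\nu<1),\qquad
\sqrt{\frac{\log\log n}n}\quad(\nu=1),\qquad
\frac1{\sqrt n}\quad(\nu>1).
\]
\end{example}

The next theorem, proved in Appendix~\ref{app:add}, identifies the origin of the functions $S$ and $H$.

\begin{theorem}\label{theo:variants}~
\begin{enumerate}[(a)]
\item Let $\rho<\infty$. Over the laws in $\Pc(a,\rho,L)$ with a given, known marginal cdf, the minimax rate in the sense of Theorem~\ref{theo:main} is $n^{-\rho/(2\rho+1)}+\psi_n$.
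\item Consider only estimators that are functions of $\ind(X_1>u_n),\dots,\ind(X_n>u_n)$ for some non-random threshold $u_n$. For these, the lower bound over max-stable processes in Theorem~\ref{theo:main}(b) holds with $\psi_n$ replaced by $(r_n'/n)^{1/2}$, where $r_n'=\max\{r:r\le na(r)^2\}$.
\end{enumerate}
\end{theorem}

Part (b) covers blocks, runs and inter-exceedance times estimators at a fixed threshold, however they are tuned. Its bound is of order $n^{-\gamma/(2\gamma+1)}$ under polynomial and $(\log n/n)^{1/2}$ under geometric mixing. By part (a), not knowing $F$ costs a power of $n$ if $\gamma<1+1/\rho$ and $\rho<1+1/\gamma$. In the setting of \citet{BerBuc18}, by contrast, estimating $F$ changes only the asymptotic variance.

\begin{remark}[Main idea for the proof]
The decrement $\theta_r-\theta_{2r}$ is due to clusters that contain a gap of length about $r$. At level $v=x/r$, unrelated exceedances produce such a gap in a given block with probability of order $x^2$. The relative frequency of these gaps thus has standard deviation of order $x\sqrt{r/n}$, while the signal is $x(\theta_r-\theta_{2r})$. The ratio does not depend on $x$: raising the threshold costs nothing as long as accidental gaps outnumber real ones. This leaves a number of dyadic levels of order $\lambda_r$, and they are only weakly correlated. Averaging over them reduces the variance from $r/n$ to $r/(n\lambda_r)$, and summing over $r\in\DD$, $r<R$, gives $H(R)/n$. This is balanced against the bias $a(R)$. The term $\varphi_n$ balances the bias $v^\rho$ against the relative error $\{S(v)/(nv)\}^{1/2}$ of the empirical threshold. The numerical constants in \eqref{eq:est} and \eqref{eq:K} are chosen for the proofs and are not tuned for finite samples.
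\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main} (Upper bound)]
Write $b=b_n$, $R=R_n$ and
\begin{equation}\label{eq:decomp}
\hat\theta_{b,R}-\theta=\{\hat T_b(1/(8b))-\theta_b\}-\{\hat D_{b,R}-(\theta_b-\theta_{b\vee R})\}+(\theta_{b\vee R}-\theta).
\end{equation}
Let $\sigma_b^2=bS(1/b)/n$. If $\rho<\infty$, then $v_n<1/b\le2v_n$, and so $\sigma_b\le b^{-\rho}\lesssim\varphi_n$. If $\rho=\infty$, then $\sigma_b=n^{-1/2}\le\psi_n$. In both cases $\sigma_b\to0$. By Lemmas~\ref{lem:base}, \ref{lem:corr} and~\ref{lem:bias}, the right-hand side of \eqref{eq:decomp} is
\[
O_\Prob\big(b^{-\rho}+\sigma_b+\sqrt{H(R)/n}+a(R)\big),
\]
uniformly over the class. Since $r_n<R\le2r_n$ and $1/\lambda_h$ is non-increasing, we have $a(R)^2<H(R)/n\le2\psi_n^2$.
\end{proof}

For laws $\Prob_0,\Prob_1$ of the series, let $\TV_n$ and $\KL_n$ denote the total variation distance and the Kullback--Leibler divergence between the corresponding laws of $(X_1,\dots,X_n)$. We use Pinsker's inequality $2\TV_n^2\le\KL_n$ and Le Cam's two-point bound \citep[Chapter~2]{Tsy09}: if $\TV_n\le1/2$, then under one of the two laws any estimator errs by at least half the difference of the extremal indices with probability at least $1/4$.

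\begin{proof}[Proof of Theorem~\ref{theo:main} (Lower bound)]
It suffices to treat $\psi_n$ and $\varphi_n$ separately.

\emph{The term $\psi_n$.} We use the max-stable laws $\Prob_w$ of Section~\ref{sec:auxlow}. For constants $0<c'\le c$, put
\begin{equation}\label{eq:wd}
w_h=\frac{c\,a(h)}h,\qquad d_h=\frac{c'\psi_n}{\lambda_hH(r_n)}\ind(h\le r_n).
\end{equation}
For $h\le r_n$ we have $\lambda_hH(r_n)\ge h$ and $\psi_n\le a(r_n)\le a(h)$, so that $d_h\le w_h$. By \eqref{eq:sums} and Lemma~\ref{lem:pairs}, we may fix $c$ so small that $\Prob_w$ and $\Prob_{w+d}$ are defined and belong to $\Pc(a,\infty,L)\subset\Pc(a,\rho,L)$. Their extremal indices differ by $\sum_hd_h/2=c'\psi_n/2$. Since $\log(e/w_h)\lesssim\lambda_h$, Lemma~\ref{lem:tv} gives
\[
\TV_n^2(\Prob_w,\Prob_{w+d})\lesssim n\sum_hd_h^2\lambda_h=c'^2,
\]
so that $\TV_n\le1/2$ for small $c'$.

\emph{The term $\varphi_n$.} Let $\rho<\infty$, $q_j=a(j)^{\rho/(1+\rho)}$ and $u_j=a(j)^{1/(1+\rho)}$, and let $J=\max\{j:u_j\ge v_n\}$. For large $n$ we have $J\ge2$. Moreover $S(v_n)=\sum_{j\le J}q_j\ge Jv_n^\rho$, so that $\tau=v_n^\rho/S(v_n)\le1/J$. In Lemma~\ref{lem:runs}, take $\pi_1^0=\pi_1^1\equiv1$ and, for $j\ge2$ and a new small constant $c$,
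\[
\pi_j^0(u)=cq_jj^{-2}\ind(u\le u_j),\qquad \pi_j^1(u)=\pi_j^0(u)+d_j\ind(u\le v_n),\qquad d_j=c\tau q_jj^{-1}\ind(j\le J).
\]
Then $\pi_j^1\le2\pi_j^0$, and $\sum_{j\ge2}jd_j=cv_n^\rho\{1-1/S(v_n)\}$ lies between $c\varphi_nq_2/(1+q_2)$ and $c\varphi_n$. Using $u_j^\rho=q_j$, $q_ju_j=a(j)$ and \eqref{eq:sums}, we get for $i=0,1$
\begin{gather*}
\sum_jj|\pi_j^i(u)-\pi_j^i(0)|\le c\sum_{j:\,u_j<u}\frac{q_j}j+cv_n^\rho\ind(u>v_n)\lesssim cu^\rho,\\
\sum_{j>h}j\int_0^\infty\pi^i_j(u)\diff u\le2c\sum_{j>h}\frac{a(j)}j\lesssim c\,a(h),
\end{gather*}
and $\sum_jj\pi_j^i(0)=1+O(c)$. For small $c$, both laws therefore lie in $\Pc(a,\rho,L)$ and have extremal indices $\theta^{(0)},\theta^{(1)}\ge3/4$. As $j\theta^{(0)}-1\ge j/4$ for $j\ge2$,
\[
\theta^{(0)}-\theta^{(1)}=\frac{\sum_{j\ge2}d_j(j\theta^{(0)}-1)}{\sum_jj\pi_j^1(0)}\gtrsim c\varphi_n.
\]
Finally, $\KL_n\le(n+J)v_nc\tau^2S(v_n)=c(n+J)v_n^{1+2\rho}/S(v_n)\le2c$ by Lemma~\ref{lem:runs} and \eqref{eq:phi}. Thus $\TV_n\le1/2$ for $c\le1/4$.

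The last assertion of the theorem follows from $r_n\to\infty$ and $v_n\ge n^{-1/(1+2\rho)}$.
\end{proof}

\section{Block size selection}\label{sec:adapt}

The sequences $b_n$ and $R_n$ depend on the class. We now choose them from the data, for the classes $\Pc_{\rho,\gamma}=\Pc(h\mapsto h^{-\gamma},\rho,L)$ with $\gamma>1+1/\rho$, which is the range where $S$ is bounded. The procedure combines the method of \citet{Lep90} with the familiar device of taking a median over subsamples. It uses a lower bound $\eta>1$ for $\gamma$.

Let $m$ be the smallest odd integer with $m\ge4\log\log n$, and let $N=\lfloor n/(2m)\rfloor$. Cut the sample into $2m$ consecutive stretches of length $N$ and keep every second one. Define $K_r$ and $R_N$ as in Section~\ref{sec:main}, for the profile $h^{-\eta}$ and the sample size $N$. For $b\in\DD_N=\{b\in\DD:b\le N/\log N\}$, let
\[
R(b)=R_N\wedge\min\{R\in\DD:R\ge b\log(eb)\},
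\]
and let $\bar\theta_b$ be the median of the $m$ values of $\hat\theta_{b,R(b)}$ computed from the retained stretches. Given $t_n>0$, put
\[
\hat b=\min\big\{b\in\DD_N:|\bar\theta_b-\bar\theta_{b'}|\le t_n\sqrt{b'/N}\text{ for all }b'\in\DD_N,\ b'\ge b\big\}.
\]
The benchmark is the minimax rate at sample size $N\asymp n/\log\log n$,
\[
\eps_n^*(\rho,\gamma)=N^{-\rho/(2\rho+1)}+(N\log N)^{-\gamma/(2\gamma+1)}.
\]

\begin{theorem}\label{theo:adapt}
Let $L>0$ and let $\Kc$ be a compact subset of $\{(\rho,\gamma)\in(0,\infty)\times[\eta,\infty):\gamma>1+1/\rho\}$.
\begin{enumerate}[(a)]
\item There is $t_0=t_0(\Kc,\eta,L)$ such that, if $t_n\ge t_0$ for all large $n$,
\[
\lim_{n\to\infty}\sup_{(\rho,\gamma)\in\Kc}\sup_{\Prob\in\Pc_{\rho,\gamma}}\Prob\big\{|\bar\theta_{\hat b}-\theta|>3t_n\eps_n^*(\rho,\gamma)\big\}=0.
\]
\item If $\Kc$ contains a segment $[\rho',\rho'']\times\{\gamma'\}$ with $\rho'<\rho''\le\gamma'$, then, for some $c>0$,
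\[
\liminf_{n\to\infty}\inf_{\tilde\theta_n}\sup_{(\rho,\gamma)\in\Kc}\sup_{\Prob\in\Pc_{\rho,\gamma}}\Prob\big\{|\tilde\theta_n-\theta|\ge c\eps_n^*(\rho,\gamma)\big\}\ge\frac12.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:add}. With $t_n$ equal to a large constant, the estimator attains $\eps_n^*$ throughout $\Kc$, and by (b) this cannot be improved uniformly over $\Kc$. With $t_n\to\infty$ arbitrarily slowly, neither $\Kc$ nor $L$ has to be known, at the price of the factor $t_n$. We make no claim about adaptation for $\gamma\le1+1/\rho$.

\section{Examples}\label{sec:ex}

\subsection{Max-stable processes}
For a stationary max-stable process, $-\log p_I(v)$ is linear in $v$, so Condition~\ref{cond}(ii) holds with $\rho=\infty$. The max-autoregressive process of order one is max-stable and geometrically mixing \citep[Section~6.1]{BerBuc18}. Using only these two properties, Theorem~\ref{theo:main} gives the error $O_\Prob\{(\log\log n/n)^{1/2}\}$. The process also belongs to every $\Pc_{\rho,\gamma}$, for a suitable $L$. Hence the estimator of Section~\ref{sec:adapt} with $t_n=\log\log n$, which uses neither property, has error $O_\Prob(n^{-1/2+\delta})$ for every $\delta>0$.

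\subsection{Stochastic difference equations}
Let $(A_s,B_s)$ be independent and identically distributed in $[0,\infty)^2$, with $\Exp\log A_1<0$ and $\Exp A_1^\xi=1$ for some $\xi>0$. Let $(X_s)$ be the non-negative, causal, stationary solution of $X_s=A_sX_{s-1}+B_s$, which we assume to exist. The squared ARCH(1) process is of this form. Conditions for geometric mixing are given by \citet{BurDamMik16}, and conditions for a polynomial remainder in the tail of $F$ by \citet{Gol91}. These two properties suffice for our purposes.

\begin{proposition}\label{prop:sre}
Suppose that $F$ is continuous, that $1-F(x)=c_Fx^{-\xi}\{1+O(x^{-\beta})\}$ as $x\to\infty$ for some $c_F,\beta>0$, and that $\alpha(h)$ decays geometrically. Then for each $0<\rho<\rho_0=\min\{\beta/\xi,1/(1+\xi)\}$ there is an $L$ for which Condition~\ref{cond}(ii) holds.
\end{proposition}

The proof is in Appendix~\ref{app:add}. Consequently, the data-driven estimator with $t_n=\log\log n$ has error $O_\Prob(n^{-\rho/(2\rho+1)})$ for every $\rho<\rho_0$.

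\section{Auxiliary lemmas for proving Theorem~\ref{theo:main} (upper bound)}\label{sec:auxup}

In this section and in Appendix~\ref{app:up}, Condition~\ref{cond} is in force. Constants depend only on $\eta$, $D$, $L$, a positive lower bound for $\rho$, and on $\delta$ where it appears.

\begin{lemma}[Covariances of sliding averages]\label{lem:cov}
Let $Z_t$ and $Z_t'$ be obtained by applying two fixed $[0,1]$-valued functions to $(X_t,\dots,X_{t+m-1})$. Then, for all $N\ge1$,
\[
\Big|\Cov\Big(\frac1N\sum_{t=1}^NZ_t,\frac1N\sum_{t=1}^NZ_t'\Big)\Big|\lesssim\frac mN\big\{\min(\Exp Z_1,\Exp Z_1')+a(m)\big\}.
\]
\end{lemma}

\begin{lemma}[Bias]\label{lem:bias}
The series has extremal index $\theta=\lim_m\ell_m/m$. For all $r\in\N$,
\[
0\le\theta_r-\theta_{2r}\le\theta_r-\theta\lesssim a(r)+r^{-\rho}.
\]
\end{lemma}

\begin{lemma}[Empirical thresholds]\label{lem:thr}
Let $\hat v=-\log F\{\hat F_n^\leftarrow(e^{-v})\}$ and $0<y\le v\le1/8$. Then $\Prob(|\hat v-v|>y)\lesssim1/(ny^2)$. If $\rho<\infty$ and $v=1/(8b)$, then also $\Prob(|\hat v-v|>y)\lesssim S(1/b)/(bny^2)$.
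\end{lemma}

\begin{lemma}[The initial estimator]\label{lem:base}
Let $b\in\DD$, with $b=1$ if $\rho=\infty$, and let $\sigma_b^2=bS(1/b)/n$. For each $\delta>0$ there are $c,C>0$ such that $\sigma_b\le c$ implies
\[
\Prob\big\{|\hat T_b(1/(8b))-\theta_b|>C(b^{-\rho}+\sigma_b)\big\}\le\delta.
\]
\end{lemma}

\begin{lemma}[The correction]\label{lem:corr}
For each $\delta>0$ there are $C$ and $n_0$ such that, for all $n\ge n_0$ and all $b,R\in\DD$ with $b<R\le2r_n$,
\[
\Prob\big\{|\hat D_{b,R}-(\theta_b-\theta_R)|>C\big(b^{-\rho}+\sqrt{H(R)/n}\big)\big\}\le\delta.
\]
\end{lemma}

\section{Auxiliary lemmas for proving Theorem~\ref{theo:main} (lower bound)}\label{sec:auxlow}

Two families of processes are used. In the first, a cluster consists of one point or of two points that may be far apart. Let $w=(w_h)_{h\ge1}$ be positive with $\sum_hw_h\le1/4$, and put $\mu=1-2\sum_hw_h\in[1/2,1]$. The function $g(u,u')=2uu'/(u+u')^3$ satisfies
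\begin{equation}\label{eq:g}
\int_0^x\!\!\int_0^{x'}g(u,u')\diff u'\diff u=\frac{xx'}{x+x'},\qquad\int_0^\infty g(u,u')\diff u'=1,\qquad g(u,u')\le\frac1{u+u'}.
\end{equation}
Call $(s,u)\in\Z\times(0,\infty)$ a mark $u$ at site $s$. Consider a Poisson process consisting of \emph{singles} $(s,u)$, with intensity $\mu\diff u$, and of \emph{pairs} $\{(s,u),(t,u')\}$, $s<t$, with intensity $w_{t-s}g(u,u')\diff u\diff u'$. Let $V_s$ be the smallest mark at site $s$, and let $\Prob_w$ be the law of $X_s=1/V_s$, $s\in\Z$.

\begin{lemma}[Pair processes]\label{lem:pairs}
Under $\Prob_w$ the series is stationary and max-stable with standard Fr\'echet margins, $\lim_m\ell_m/m=1-\frac12\sum_hw_h$, and $\alpha(h)\le\frac12\sum_{j\ge h}w_j$.
\end{lemma}

\begin{lemma}[Distance between pair processes]\label{lem:tv}
Let $d_h\ge0$ and $\sum_h(w_h+d_h)\le1/4$. Then, with an absolute constant $C$,
\[
\TV_n^2(\Prob_w,\Prob_{w+d})\le Cn\sum_hd_h^2\log(e/w_h).
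\]
For any fixed threshold $u_n$, the squared total variation distance between the two laws of $(\ind(X_s>u_n))_{1\le s\le n}$ is at most $n\sum_hd_h^2$.
\end{lemma}

In the second family, clusters are runs of consecutive sites whose frequency depends on the level. Let $\pi_j:[0,\infty)\to[0,\infty)$, $j\ge1$, be step functions with $1/2\le\pi_1\le1$ and $\sum_jj\pi_j(0)<\infty$. Consider a Poisson process of points $(t,j,u)\in\Z\times\N\times(0,\infty)$ with intensity $\pi_j(u)\diff u$. Such a point puts the mark $u$ at the sites $t,\dots,t+j-1$. Let $W_s$ be the smallest mark at site $s$, and let $\mathbb Q_\pi$ be the law of $X_s=1/W_s$, $s\in\Z$.

\begin{lemma}[Run processes]\label{lem:runs}
Let $\rho<\infty$ and $c_0=2^{-2-\rho}L$. Suppose that, for all $u>0$ and $h\ge1$,
\[
\sum_jj|\pi_j(u)-\pi_j(0)|\le c_0u^\rho,\qquad\sum_{j>h}j\int_0^\infty\pi_j(u)\diff u\le c_0a(h).
\]
Then $\mathbb Q_\pi\in\Pc(a,\rho,L)$ and $\theta=\sum_j\pi_j(0)/\sum_jj\pi_j(0)$. If $\sum_jj\pi_j\equiv1$, the margins are standard Fr\'echet. For two such families,
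\[
\KL_n(\mathbb Q_{\pi^1},\mathbb Q_{\pi^0})\le\sum_j(n+j-1)\int_0^\infty\frac{\{\pi_j^1(u)-\pi_j^0(u)\}^2}{\pi_j^0(u)}\diff u,\qquad 0/0=0.
\]
\end{lemma}

\appendix

\section{Remaining steps for the upper bound}\label{app:up}

Let $\tilde p_m(w)$ be the fraction of $t\in\{1,\dots,n-m+1\}$ with $\min_{t\le s<t+m}V_s\ge w$, and let $e_m=\tilde p_m-p_m$. Since $F$ is continuous, $X_s=F^\leftarrow(F(X_s))$ almost surely. Hence $\hat p_m(v)=\tilde p_m(\hat v)$ almost surely, with $\hat v$ as in Lemma~\ref{lem:thr}.

The following variable detects gaps. Given $r$, $v$ and $t$, let $I_1,\dots,I_4$ be the four consecutive intervals of length $r$ starting at $t$, let $E_j=\ind(\min_{s\in I_j}V_s\ge v)$, and put
\begin{align}\label{eq:Z}
Z_t^{r,v}&=\tfrac12(1-E_1)E_2(2-E_3-E_3E_4)\\
&=\tfrac12(2E_2-E_2E_3-2E_1E_2-E_2E_3E_4+E_1E_2E_3+E_1E_2E_3E_4).\nonumber
\end{align}
The first line gives
\begin{equation}\label{eq:Zbound}
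0\le Z_t^{r,v}\le(1-E_1)(1-E_3E_4).
\end{equation}
Each product in the second line indicates that an interval contains no exceedance, and the two intervals of length $3r$ have opposite signs. With $(c_1,c_2,c_4)=(1,-\frac32,\frac12)$ and $i$ ranging over $\{1,2,4\}$, it follows that
\begin{equation}\label{eq:Zmean}
\Exp Z_t^{r,v}=\sum_ic_ip_{ir}(v),\qquad\frac1n\sum_{t=1}^nZ_t^{r,v}=\sum_ic_i\tilde p_{ir}(v)+O(r/n)\quad(8r\le n),
\end{equation}
where the remainder is bounded deterministically. Note also that
\begin{equation}\label{eq:cell}
-\sum_ic_i\ell_{ir}=r(\theta_r-\theta_{2r}).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
We always have $|\Cov(Z_s,Z_t')|\le\min(\Exp Z_1,\Exp Z_1')$. For $|s-t|\ge2m$, we use instead the bound $\alpha(|s-t|-m)$, which follows from writing $Z=\int_0^1\ind(Z>z)\diff z$. Now sum over $s,t$ and apply \eqref{eq:sums}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
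By subadditivity, $\theta=\lim_m\ell_m/m$ exists, and then $\theta_r\to\theta$. Fix $x>0$ and an integer $j\ge2x$. The set $\{1,\dots,n\}$ contains $j$ intervals of length $m=\lfloor n/j\rfloor-\lfloor\sqrt n\rfloor$ separated by $\lfloor\sqrt n\rfloor$ sites. The union bound and mixing give $p_n(x/n)=p_m(x/n)^j+o(1)$. This tends to $e^{-\theta x}$ by Condition~\ref{cond}(ii), so $\theta$ is the extremal index.

Let $I=I_1$ and $I'=I_3\cup I_4$. By \eqref{eq:Zbound} and \eqref{eq:Zmean},
\[
0\le\sum_ic_ip_{ir}(v)\le1-p_I(v)-p_{I'}(v)+p_{I\cup I'}(v).
\]
Divide by $v$ and let $v\downarrow0$. By \eqref{eq:cell},
\[
0\le r(\theta_r-\theta_{2r})\le\ell(I)+\ell(I')-\ell(I\cup I').
\]
Condition~\ref{cond}(ii) at $v=1/(8r)$ shows that the right-hand side equals
\[
8r\log\frac{p_{I\cup I'}(v)}{p_I(v)p_{I'}(v)}+O(r\cdot r^{-\rho}).
\]
The denominator exceeds $1/2$, so the logarithm is at most $2\alpha(r)$. Hence $0\le\theta_r-\theta_{2r}\lesssim a(r)+r^{-\rho}$. Sum this over $r,2r,4r,\dots$ and use \eqref{eq:sums}.
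\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thr}]
We have $\hat v\ge w$ if and only if $\tilde p_1(w)\ge e^{-v}$. Thus $|\hat v-v|>y$ implies $|e_1(w)|\ge y/2$ for $w=v+y$ or for $w=v-y$. By Chebyshev's inequality it suffices to bound
\[
n\Var e_1(w)\le w+2\sum_{h\ge1}|\Gamma_h(w)|,\qquad\Gamma_h(w)=p_{\{0,h\}}(w)-e^{-2w},
\]
for $w\le2v$. The first claim follows from $|\Gamma_h(w)|\le La(h)$.

For the second, let $\chi_h=2-\ell(\{0,h\})\ge0$ and $q_h=a(h)^{\rho/(1+\rho)}$. By Condition~\ref{cond}(ii),
\[
\log\{1+e^{2w}\Gamma_h(w)\}=w\chi_h+O(w^{1+\rho}),\qquad w\le1/4.
\]
The choice $w=a(h)^{1/(1+\rho)}/4$ gives $\chi_h\lesssim q_h$. Therefore $|\Gamma_h(w)|\lesssim wq_h+w^{1+\rho}$ for all $w\le1/4$. Let $J=\max\{h:a(h)\ge b^{-1-\rho}\}$, so that $S(1/b)=\sum_{h\le J}q_h$ and $q_h\ge b^{-\rho}$ for $h\le J$. For $w\le1/(4b)$, the lags $h\le J$ contribute $O\{S(1/b)/b\}$. By \eqref{eq:sums}, the others contribute at most a multiple of $(J+1)a(J+1)\le2Jb^{-1-\rho}\le2S(1/b)/b$.
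\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $T\ge1$ and suppose that $T\sigma_b\le1/8$; in particular $b\le n/64$. Put $v=1/(8b)$ and $y=T\sigma_bv$. By Lemma~\ref{lem:cov}, $\Var e_m(w)\lesssim b/n\le\sigma_b^2$ for $m\in\{b,2b\}$ and all $w$. Together with Lemma~\ref{lem:thr}, this shows that, with probability $1-O(T^{-2})$, we have $|\hat v-v|\le y$ and $|e_m(v\pm y)|\le T\sigma_b$ for both $m$. On this event, monotonicity of $\tilde p_m$ and \eqref{eq:union} give $|\hat p_m(v)-p_m(v)|\le2T\sigma_b\le1/4$. As $p_m(v)\ge3/4$,
\[
\hat T_b(v)=8\log\frac{p_b(v)}{p_{2b}(v)}+O(T\sigma_b)=\theta_b+O(b^{-\rho}+T\sigma_b).
\]
It remains to choose $T$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
Every $r$ occurring in $\hat D_{b,R}$ satisfies $r\le r_n$. For such an $r$ and $K_r<k\le2K_r$, write
\[
x=2^{-k-2},\qquad v=x/r,\qquad\omega=\omega_r=a(r)^{2\kappa},
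\]
so that $\omega^{16}=a(r)^{1-1/\eta}$. We have
\begin{equation}\label{eq:small}
\omega\lesssim x\le\min(\omega^{1/4},1/16),\qquad ra(r)\lesssim\omega^{16},\qquad r^3/n\lesssim\omega^{16}.
\end{equation}
The first bound follows from \eqref{eq:K} and the second from $r^\eta a(r)\le D$. For the third, $r/\lambda_r\le H(r)\le na(r)^2$ gives $r^3/n\le\lambda_r\{ra(r)\}^2\lesssim\lambda_r\omega^{32}$. In particular $r\lesssim n^{1/3}$, and we may assume $8r\le n$. By \eqref{eq:sums} and monotonicity of $\lambda_h$,
\begin{equation}\label{eq:dyadic}
\sum_{r\in\DD}\lambda_r\omega_r^{1/4}\lesssim1,\qquad\sum_{r\in\DD,\,r\le R}\frac r{\lambda_r}\le2H(R).
\end{equation}
Also $K_r\asymp\lambda_r$. Fix $T\ge1$; implied constants do not depend on $T$.

\emph{Step 1: localization of the thresholds.} Let $y=T/(\omega\sqrt n)$. By \eqref{eq:small},
\[
y/v\lesssim T\omega^{-2}(r^3/n)^{1/3}n^{-1/6}\lesssim Tn^{-1/6}.
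\]
For $n\ge n_0(T)$ we thus have $y\le v$ for all $(r,k)$. By Lemma~\ref{lem:thr} and \eqref{eq:dyadic}, the probability that $|\hat v-v|>y$ for some $(r,k)$ is at most a multiple of $\sum_rK_r\omega_r^2/T^2\lesssim T^{-2}$.

\emph{Step 2: oscillations.} Put
\[
U=\max_i\sup_{|w-v|\le y}|e_{ir}(w)-e_{ir}(v)|,\qquad G=\max_i\sup_{|w-v|\le y}|e_{ir}(w)|.
\]
Divide $[v-y,v+y]$ into $M=\lceil2T\sqrt r\,\omega^{-3}\rceil$ equal parts, with endpoints $w_0,\dots,w_M$. Each part has length at most $\omega^2/\sqrt{rn}$. By monotonicity of $\tilde p_{ir}$ and \eqref{eq:union},
\[
U\le\max_{i,j}|e_{ir}(w_j)-e_{ir}(v)|+4\omega^2\sqrt{r/n}.
\]
Up to its sign, each increment is a centered sliding average of indicators with mean at most $4ry$. Bounding the squared maximum by the sum of squares and applying Lemma~\ref{lem:cov}, we get
\[
\Exp U^2\lesssim\frac rn\big[M\{ry+a(r)\}+\omega^4\big]
\lesssim\frac rn\Big[T^2\omega^{-4}\sqrt{r^3/n}+T\omega^{-3}ra(r)+\omega^4\Big]\lesssim T^2\omega^4\frac rn.
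\]
Lemma~\ref{lem:cov}, applied to $1-\tilde p_{ir}(v)$, also gives $\Exp e_{ir}(v)^2\lesssim\{x+a(r)\}r/n$. Hence $\Exp G^2\lesssim T^2\omega^{1/4}r/n$. By \eqref{eq:dyadic}, the probability that $G>1/4$ for some $(r,k)$ is $O(T^2n^{-2/3})$. Let $\Omega_T$ be the event that $|\hat v-v|\le y$ and $G\le1/4$ for all $(r,k)$. We have shown that
\begin{equation}\label{eq:good}
1-\Prob(\Omega_T)\lesssim T^{-2}+T^2n^{-2/3}.
\end{equation}

\emph{Step 3: linearization.} On $\Omega_T$ we have $\hat v\le2v\le1/(8r)$ and $p_{ir}(\hat v)\ge1-8x\ge1/2$. Therefore
\[
\hat T_r(v)-\hat T_{2r}(v)=\frac1x\sum_ic_i\log p_{ir}(\hat v)+\frac1x\sum_ic_i\log\Big\{1+\frac{e_{ir}(\hat v)}{p_{ir}(\hat v)}\Big\}.
\]
By Condition~\ref{cond}(ii), \eqref{eq:cell} and Lemma~\ref{lem:bias}, the first term equals
\[
(\theta_r-\theta_{2r})\hat v/v+O(r^{-\rho})=\theta_r-\theta_{2r}+O\{r^{-\rho}+a(r)y/v\}.
\]
Each logarithm in the second term equals $e_{ir}(v)+O(U+xG+G^2)$. By \eqref{eq:Zmean},
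\[
\hat T_r(v)-\hat T_{2r}(v)=\theta_r-\theta_{2r}+Y_{r,k}+Q_{r,k},\qquad Y_{r,k}=\frac1{nx}\sum_{t=1}^n(Z_t^{r,v}-\Exp Z_t^{r,v}),
\]
where, on $\Omega_T$,
\[
|Q_{r,k}|\lesssim r^{-\rho}+\frac{a(r)y}v+\frac Ux+G+\frac{G^2+r/n}x.
\]
By \eqref{eq:small} and Step~2, the expectations of the last four terms are at most a multiple of $T^2\sqrt{r/n}$ times $\omega^{14}$, $\omega$, $\omega^{1/8}$ and $\omega^7$, respectively. The Cauchy--Schwarz inequality and \eqref{eq:dyadic} now yield
\begin{equation}\label{eq:rem}
\Exp\Big[\ind_{\Omega_T}\sum_r\frac1{K_r}\sum_k|Q_{r,k}|\Big]\lesssim b^{-\rho}+T^2\sum_r\omega_r^{1/8}\sqrt{r/n}\lesssim b^{-\rho}+T^2\sqrt{H(R)/n}.
\end{equation}

\emph{Step 4: the leading term.} By \eqref{eq:Zbound}, mixing and $a(r)\le\omega^2\lesssim x^2$, we have $\Exp Z_t^{r,v}\le2x^2+La(r)\lesssim x^2$. Let $(r',k')$ be a second index pair with $r\le r'$, and let $x'=2^{-k'-2}$. Then $a(4r')\lesssim(x\wedge x')^2$, and Lemma~\ref{lem:cov} with $m=4r'$ gives
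\begin{equation}\label{eq:covY}
|\Cov(Y_{r,k},Y_{r',k'})|\lesssim\frac{r'}n\frac{(x\wedge x')^2}{xx'}=\frac{r'}n2^{-|k-k'|}.
\end{equation}
Put $Y_r=K_r^{-1}\sum_kY_{r,k}$. The case $r=r'$ shows that $\Var Y_r\lesssim r/(nK_r)$.

Now fix $r'$ and consider $r\le r'$. If $K_{r'}\le4K_r$, the Cauchy--Schwarz inequality gives $|\Cov(Y_r,Y_{r'})|\lesssim\sqrt{rr'}/(nK_{r'})$. The sum of these bounds over $r\in\DD$, $r\le r'$, is $O\{r'/(nK_{r'})\}$. If $K_{r'}>4K_r$, then $k'-k\ge K_{r'}/2$ for all indices involved, and \eqref{eq:covY} gives $|\Cov(Y_r,Y_{r'})|\lesssim2^{-K_{r'}/2}r'/n$. There are at most $1+\log_2r'\lesssim K_{r'}$ such values of $r$, so their contribution is again $O\{r'/(nK_{r'})\}$. Summing over $r'$ and using \eqref{eq:dyadic}, we obtain $\Var\sum_rY_r\lesssim H(R)/n$.

The decrements $\theta_r-\theta_{2r}$ add up to $\theta_b-\theta_R$. Choose first $T$ and then $n_0$ so that \eqref{eq:good} gives $\Prob(\Omega_T)\ge1-\delta/2$. The lemma follows from \eqref{eq:rem} and the inequalities of Markov and Chebyshev.
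\end{proof}

\section{Remaining steps for the lower bound}\label{app:low}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
By \eqref{eq:g}, the marks at a given site have intensity $\mu+2\sum_hw_h=1$. Subtracting the pairs that are counted twice gives
\[
-\log\Prob_w(V_s\ge x_s,\ s\in I)=\sum_{s\in I}x_s-\sum_{s,t\in I,\,s<t}w_{t-s}\frac{x_sx_t}{x_s+x_t}.
\]
The right-hand side is homogeneous of order one, and $\ell(I)=|I|-\frac12\sum_{s,t\in I,\,s<t}w_{t-s}$. This proves all claims except the last.

For the mixing bound we use a projection argument of \citet{DemKagShe01}. Let $\bar w=\sum_{j\ge h}w_j$, $A\in\sigma(X_s:s\le0)$ and $B\in\sigma(X_s:s\ge h)$. Let $\zeta$ be the process of pairs with $s\le0$ and $t\ge h$. Given $\zeta$, the events $A$ and $B$ depend on disjoint parts of the Poisson process, so that
\[
\Cov(\ind_A,\ind_B)=\Cov\{\Prob(A\mid\zeta),\Prob(B\mid\zeta)\}.
\]
The left ends of the pairs in $\zeta$ form a Poisson process $\zeta_1$ with intensity at most $\bar w$ at each site, and $\Prob(A\mid\zeta)=\Prob(A\mid\zeta_1)$. Let $m=1+\lfloor1/(2\bar w)\rfloor$. As $\mu\ge1/2$, the singles can be represented as the superposition of independent copies $\zeta_2,\dots,\zeta_m$ of $\zeta_1$ and a further independent Poisson process. Now $\ind_A$ is symmetric in $\zeta_1,\dots,\zeta_m$. Its projections $\Prob(A\mid\zeta_j)-\Prob(A)$ are therefore orthogonal and have equal variances, and Bessel's inequality gives
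\[
\Var\Prob(A\mid\zeta)\le\Var(\ind_A)/m\le\bar w/2.
\]
The same holds for $B$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tv}]
Let $\Phi$ be a $[0,1]$-valued function of $(V_1\wedge M,\dots,V_n\wedge M)$, where $M<\infty$. Write $\Exp_\tau$ for expectation under the weights $w+\tau d$, $0\le\tau\le1$. We bound the derivative of $\Exp_\tau\Phi$ uniformly in $\tau$, $\Phi$ and $M$. Integrating over $\tau$ and letting $M\to\infty$ then bounds $\TV_n$.

Only the singles and pairs having a mark below $M$ at a site in $\{1,\dots,n\}$ affect $\Phi$. They form a Poisson process whose intensity measure $\nu_\tau$ is finite and affine in $\tau$. Let $D_z\Phi$ be the change of $\Phi$ caused by adding the single or pair $z$. Then
\begin{equation}\label{eq:poisson}
\frac{\mathrm d}{\mathrm d\tau}\Exp_\tau\Phi=\int\Exp_\tau[D_z\Phi]\,(\nu_1-\nu_0)(\mathrm dz),\qquad
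\int(\Exp_\tau D_z\Phi)^2\,\nu_\tau(\mathrm dz)\le\Var_\tau\Phi\le\frac14.
\end{equation}
These facts are standard \citep[Chapters~18 and~19]{LasPen18}. The first follows by differentiating the Poisson series for $\Exp_\tau\Phi$. The second retains the first term in the chaos expansion of the variance.

Fix $\tau$, let $\mu$ be the corresponding intensity of singles, and define
\[
f_s(u)=\Exp_\tau D_{(s,u)}\Phi,\qquad f_{st}(u,u')=\Exp_\tau D_{\{(s,u),(t,u')\}}\Phi-f_s(u)-f_t(u').
\]
The function $f_{st}$ is bounded, and it vanishes unless $1\le s<t\le n$ and $u,u'<M$. The derivative of $\mu$ with respect to $\tau$ is $-2\sum_hd_h$. By \eqref{eq:g}, the terms involving $f_s$ thus cancel in \eqref{eq:poisson}, leaving
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm d\tau}\Exp_\tau\Phi=\sum_{s<t}d_{t-s}\iint gf_{st}.
\end{equation}

We need two bounds on $f_{st}$. The inequality in \eqref{eq:poisson} shows that $\sum_s\int f_s^2\le1/2$, and that the integral of $\{f_{st}(u,u')+f_s(u)+f_t(u')\}^2$ with respect to the intensity of pairs is at most $1/4$. Since the pairs put marks at each site with intensity at most $1/2$,
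\begin{equation}\label{eq:b1}
\sum_{s<t}w_{t-s}\iint gf_{st}^2\le3\Big(\frac14+\frac12\sum_s\int f_s^2\Big)\le\frac32.
\end{equation}

For the second bound, let $\xi_s$ be the smallest mark of a single at site $s$. The $\xi_s$ are independent, exponential with rate $\mu$, and independent of the pairs. Put $\mathcal M_s(\mathrm du)=\delta_{\xi_s}(\mathrm du)-\mu\ind(u<\xi_s)\diff u$. For bounded $q$ with bounded support and bounded $\phi$, direct integration shows that $\int q\diff\mathcal M_s$ is centered with variance $\mu\int q(u)^2e^{-\mu u}\diff u$, as in \citet{EfrJoh90}, and that
\[
\Exp\Big[\phi(\xi_s)\int q\diff\mathcal M_s\Big]=\mu\int q(u)\Exp[\phi(\xi_s\wedge u)-\phi(\xi_s)]\diff u.
\]
Apply these identities in each of the two variables to
\[
\Psi=\sum_{s<t}\iint f_{st}(u,u')e^{\mu(u+u')}\,\mathcal M_s(\mathrm du)\,\mathcal M_t(\mathrm du').
\]
Distinct summands are uncorrelated. Adding a pair has the same effect on $\Phi$ as adding its two marks as singles, so $f_{st}(u,u')$ is the expected second difference of $\Phi$ under $\xi_s\mapsto\xi_s\wedge u$ and $\xi_t\mapsto\xi_t\wedge u'$. Hence
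\[
\Cov_\tau(\Phi,\Psi)=\Var_\tau\Psi=\mu^2\sum_{s<t}\iint f_{st}^2e^{\mu(u+u')}.
\]
It follows that $\Var_\tau\Psi\le\Var_\tau\Phi\le1/4$. As $\mu\ge1/2$,
\begin{equation}\label{eq:b2}
\sum_{s<t}\iint f_{st}^2e^{(u+u')/2}\le1.
\end{equation}

By \eqref{eq:deriv}--\eqref{eq:b2} and the Cauchy--Schwarz inequality,
\[
\Big(\frac{\mathrm d}{\mathrm d\tau}\Exp_\tau\Phi\Big)^2\le\frac{5n}2\sum_hd_h^2\iint\frac{g^2}{e^{(u+u')/2}+w_hg}.
\]
The integrand is increasing in $g$, and $g\le1/y$ with $y=u+u'$. The double integral is therefore at most $\int_0^\infty(ye^{y/2}+w_h)^{-1}\diff y\lesssim\log(e/w_h)$. This proves the first claim.

For the second we may assume $u_n>0$. If $\Phi$ depends only on the indicators $\ind(V_s<v)$, where $v=1/u_n$, then $f_{st}$ equals a constant $\bar f_{st}$ on $(0,v)^2$ and vanishes elsewhere. By \eqref{eq:g}, the derivative \eqref{eq:deriv} equals $\frac12\sum_{s<t}d_{t-s}v\bar f_{st}$, while \eqref{eq:b2} gives $\sum_{s<t}v^2\bar f_{st}^2\le1$. Apply the Cauchy--Schwarz inequality once more.
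\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Let $n_j(I)\le j|I|$ be the number of intervals of length $j$ that meet $I$. Then
\[
\Lambda_I(u):=-\log\mathbb Q_\pi(W_s\ge u,\ s\in I)=\sum_jn_j(I)\int_0^u\pi_j(u')\diff u'.
\]
With $m_I=\sum_jn_j(I)\pi_j(0)$, we have $|\Lambda_I(u)-m_Iu|\le c_0|I|u^{1+\rho}$. The function $\Lambda=\Lambda_{\{0\}}$ is continuous and strictly increasing, with $\Lambda(u)\ge u/2$. Hence $F$ is continuous and $V_s=\Lambda(W_s)$. If $\sum_jj\pi_j\equiv1$, then $\Lambda(u)=u$. Put $\ell(I)=m_I/m_{\{0\}}\le|I|$. For $v=\Lambda(u)$,
\[
|-\log p_I(v)-\ell(I)v|=|\Lambda_I(u)-\ell(I)\Lambda(u)|\le2c_0|I|(2v)^{1+\rho}=L|I|v^{1+\rho}.
\]
The probability that some run covers both $0$ and $h$ is at most $c_0a(h)$. Deleting all such runs makes $(X_s)_{s\le0}$ and $(X_s)_{s\ge h}$ independent, so $\alpha(h)\le3c_0a(h)\le La(h)$. The formula for $\theta$ follows from $n_j(\{1,\dots,m\})=m+j-1$.

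Finally, the sample is a function of the runs that meet $\{1,\dots,n\}$. The divergence between Poisson processes with intensities $\pi^1$ and $\pi^0$ is the integral of $\pi^1\log(\pi^1/\pi^0)-\pi^1+\pi^0$, and this function is at most $(\pi^1-\pi^0)^2/\pi^0$.
\end{proof}

\section{Additional proofs}\label{app:add}

Two of the proofs use the following special case of Lemma~\ref{lem:runs}. For $v\in[0,1]$, $\rho<\infty$ and $0<c\le\min(1,c_0)/8$, let $\mathbb Q_{v,\rho}$ be the law given by
\[
\pi_2(u)=c\,\ind(u\le1)+cv^\rho\ind(u\le v),\qquad\pi_1=1-2\pi_2,\qquad\pi_j=0\quad(j\ge3).
\]
The hypotheses of the lemma hold for every profile, and the margins are standard Fr\'echet. The law $\mathbb Q_0=\mathbb Q_{0,\rho}$ does not depend on $\rho$, and
\begin{equation}\label{eq:two}
\theta(\mathbb Q_{v,\rho})=1-c-cv^\rho,\qquad\KL_n(\mathbb Q_{v,\rho},\mathbb Q_0)\le3cnv^{1+2\rho}.
\end{equation}

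\begin{proof}[Proof of Theorem~\ref{theo:variants}]
(a) Use $F$ instead of $\hat F_n$ in \eqref{eq:est}, so that $\hat v=v$. Lemma~\ref{lem:thr} is then not needed. Lemma~\ref{lem:corr} is unchanged, and Lemma~\ref{lem:base} holds with $\sigma_b^2=b/n$. The upper bound follows from \eqref{eq:decomp} with $b\asymp n^{1/(2\rho+1)}$ and $R=R_n$.

The lower bound $n^{-\rho/(2\rho+1)}$ follows from \eqref{eq:two} with $v=n^{-1/(2\rho+1)}$, and the lower bound $\psi_n$ from Theorem~\ref{theo:main}(b). All laws involved have standard Fr\'echet margins. The map $x\mapsto F^\leftarrow(e^{-1/x})$ transfers them to any given continuous cdf $F$.

(b) Repeat the argument following \eqref{eq:wd} with $1$, $r$, $r_n'$ and $(r_n'/n)^{1/2}$ in place of $\lambda_h$, $H(r)$, $r_n$ and $\psi_n$, using the second assertion of Lemma~\ref{lem:tv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:adapt}]
(a) All constants below are uniform over $\Kc$. Apply \eqref{eq:decomp} to a stretch of length $N$. We use Lemma~\ref{lem:corr} with the profile $h^{-\eta}$, for which $H(R(b))\lesssim b$ and $R_N\asymp(N\log N)^{1/(2\eta+1)}$. We use Lemmas~\ref{lem:bias} and~\ref{lem:base} with the profile $h^{-\gamma}$, for which $S\le\sum_hh^{-\gamma\rho/(1+\rho)}\lesssim1$ and thus $\sigma_b^2\lesssim b/N\le1/\log N$. For large $n$ and every $b\in\DD_N$, we obtain with probability at least $7/8$ that
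\begin{equation}\label{eq:sub}
|\hat\theta_{b,R(b)}-\theta|\lesssim\sqrt{b/N}+b^{-\rho}+\{b\log(eb)\}^{-\gamma}+R_N^{-\gamma}.
\end{equation}

Write $\eps^*=\eps_n^*(\rho,\gamma)$, and let $b^*$ be the smallest element of $\DD$ with $b^*\ge N\eps^{*2}$. Then $b^*\le2N\eps^{*2}$, and $b^*\in\DD_N$ for large $n$. We have $b^*\ge N^{1/(2\rho+1)}$ and $b^*\ge N(N\log N)^{-2\gamma/(2\gamma+1)}$, which together give $b^*\log(eb^*)\gtrsim(N\log N)^{1/(2\gamma+1)}$. As $\gamma\ge\eta$, the last three terms in \eqref{eq:sub} are therefore $O(\eps^*)$ for $b\ge b^*$. Hence there is a constant $C_1$ such that, for each $b\ge b^*$ and each stretch, the error exceeds $C_1\sqrt{b/N}$ with probability at most $1/8$.

The error of the median can exceed this bound only if that happens on more than $m/2$ stretches. Since the stretches are $N$ sites apart, repeated use of the mixing condition gives
\[
\Prob\big(|\bar\theta_b-\theta|>C_1\sqrt{b/N}\big)\le2^m\big(8^{-m/2}+mLN^{-\eta}\big)=o(1/\log n).
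\]
Thus, with probability tending to one, $|\bar\theta_b-\theta|\le C_1\sqrt{b/N}$ for all $b\in\DD_N$ with $b\ge b^*$. Put $t_0=2C_1$. On this event $\hat b\le b^*$, and
\[
|\bar\theta_{\hat b}-\theta|\le|\bar\theta_{\hat b}-\bar\theta_{b^*}|+|\bar\theta_{b^*}-\theta|\le(t_n+C_1)\sqrt{b^*/N}\le3t_n\eps^*.
\]

(b) Choose $M\asymp\log n$ values $\rho_1,\dots,\rho_M\in[\rho',\rho'']$ such that $z_i=N^{-\rho_i/(2\rho_i+1)}$ satisfies $z_{i+1}=z_i/2$. Let $\mathbb Q_i$ be the law $\mathbb Q_{v,\rho_i}$ with $v=N^{-1/(2\rho_i+1)}$, the same small $c$ being used for all $i$. Then $\mathbb Q_i\in\Pc_{\rho_i,\gamma'}$. By \eqref{eq:two}, the intervals of radius $cz_i/4$ around $\theta(\mathbb Q_i)=1-c-cz_i$ are disjoint, and $\KL_n(\mathbb Q_i,\mathbb Q_0)\le3cn/N\lesssim c\log M$. By Fano's inequality, every rule for identifying $i$ has average error probability at least
\[
1-\frac{\max_i\KL_n(\mathbb Q_i,\mathbb Q_0)+\log2}{\log M},
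\]
which exceeds $1/2$ for small $c$ and large $n$. Hence any estimator errs by at least $cz_i/4$ with probability at least $1/2$ under some $\mathbb Q_i$. Since $\rho_i\le\gamma'$, we have $\eps_n^*(\rho_i,\gamma')\le2z_i$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sre}]
For $t\ge1$ write $X_t=\Pi_tX_0+Y_t$, where $\Pi_t=A_1\cdots A_t$ and $0\le Y_t\le X_t$. The sequence $(\Pi_t,Y_t)_{t\ge1}$ is independent of $X_0$. For finite $J\subset\N$, put
\[
\Pi_J=\max_{t\in J}\Pi_t\quad(\Pi_\varnothing=0),\qquad\vartheta(J)=\Exp(1-\Pi_J^\xi)_+.
\]
These are the quantities behind the formula for $\theta$ in \citet{DehResRooVri89}. Let $v$ be small and $F(u)=e^{-v}$, so that $v\asymp u^{-\xi}$. Write
\[
P(J)=\Prob(X_0>u,\ X_t\le u\text{ for all }t\in J).
\]
Jensen's inequality gives $\Exp A_1^{\xi/2}<1$. We can therefore choose $m=O\{\log(1/v)\}$ with $\alpha(m)\le v^2$ and $\sum_{t>m}\Exp\Pi_t^{\xi/2}\le v$. The latter implies
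\begin{equation}\label{eq:trunc}
|\vartheta(J)-\vartheta(J\cap[1,m])|\le v.
\end{equation}
All error terms below are uniform in $J$.

First let $J\subset\{1,\dots,2m\}$, and put $\delta=v^{1/(1+\xi)}$. Then $\Prob(\max_{t\le2m}Y_t>\delta u)\lesssim mv\delta^{-\xi}=m\delta$. By independence,
\[
\Prob\{u<X_0\le(1-\delta)u/\Pi_J\}-O(m\delta v)\le P(J)\le\Prob(u<X_0\le u/\Pi_J).
\]
The tail expansion gives $\Prob(u<X_0\le zu)=v\{1-z^{-\xi}+O(v^{\rho_0})\}$, uniformly in $z\in[1,\infty]$. Conditioning on $\Pi_J$, we obtain
\begin{equation}\label{eq:local}
P(J)=v\vartheta(J)+O(mv^{1+\rho_0}).
\end{equation}
For $J=\{m+1,\dots,2m\}$, \eqref{eq:trunc} and \eqref{eq:local} show that
\[
\Prob\Big(X_0>u,\ \max_{m<t\le2m}X_t>u\Big)=O(mv^{1+\rho_0}).
\]

Now let $J\subset\N$ be any finite set with $|J|v\le1/2$, and put $J'=J\cap[1,m]$ and $J''=J\cap(2m,\infty)$. The last display, mixing, \eqref{eq:trunc}, \eqref{eq:local} and $|p_J(v)-p_{J''}(v)|\le2mv$ give
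\[
P(J)=P(J')p_{J''}(v)+O(mv^{1+\rho_0})=v\vartheta(J)p_J(v)+O(mv^{1+\rho_0}).
\]
Since $p_J(v)\ge1/2$ and $p_{J\cup\{0\}}(v)=p_J(v)-P(J)$,
\[
\log p_J(v)-\log p_{J\cup\{0\}}(v)=v\vartheta(J)+O(mv^{1+\rho_0}).
\]
Add the points of $I$ one at a time, from right to left. This proves Condition~\ref{cond}(ii) with $\ell(I)=\sum_{s\in I}\vartheta\{(I-s)\cap\N\}$, for all $v$ below some $v_0>0$ that does not depend on $I$. For $v_0\le v\le1/(2|I|)$, the left-hand side of the condition is at most one, so it suffices to enlarge $L$.
\end{proof}

\end{document}
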